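\documentclass[aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,bm,braket}
\newtheorem{theorem}{Theorem}
\newcommand\dd{\mathrm{d}}
\newcommand\ii{\mathrm{i}}
\newcommand\ee{\mathrm{e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Reaching the Quantum Limit of Lossy Optical Metrology\\ with a Shared Squeezed Local Oscillator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the readout of the phase of a two-mode squeezed vacuum with arbitrary photon loss in both arms. Zhang, Yang, and Wang [Phys. Rev. A \textbf{88}, 013838 (2013)] found its quantum Fisher information (QFI) and left open how to approach it with a feasible measurement. We show that balanced homodyne detection with photon counters reaches the QFI, if a squeezed local oscillator is shared among $M$ pulses and the sum of the counts is kept along with their difference. An exact error formula shows that the lost fraction of the QFI is $O(M^{-1/5})$ for a single-mode squeezed oscillator and $O(M^{-1/2})$ for twin beams. Fixed Gaussian measurements lose a finite fraction for every $M$. The same type of receiver, which uses no feedforward and no quantum memory, asymptotically attains the QFI of every one-parameter family of Gaussian states.
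\end{abstract}

\maketitle

\section{Introduction}
Squeezed light improves optical phase estimation, but only as far as the receiver extracts the information that the light carries. For $M$ independent pulses, the error of a locally unbiased estimate obeys $\delta\phi\ge1/\sqrt{F_M}\ge1/\sqrt{MF_Q}$. Here $F_M$ is the Fisher information of the measurement and $F_Q$ is the quantum Fisher information (QFI) of one pulse. The second inequality is saturated by measuring the symmetric logarithmic derivative (SLD) \cite{Braunstein}. This prescription does not say how to build the detector.

Zhang, Yang, and Wang \cite{Zhang} obtained the exact QFI of a lossy two-mode squeezed vacuum (TMSV). Their optimized version of parity detection \cite{Anisimov} loses nearly all of its advantage at $10\%$ loss, and they asked for better feasible schemes. Other standard detectors have since been compared for this probe \cite{Oh17}, and the SLD of any Gaussian family is now known to be at most quadratic in the quadratures \cite{Monras,Jiang,Safranek}. The difficulty is that it is often a squeezing generator, which no Gaussian unitary turns into photon numbers. Oh \emph{et al.} \cite{Oh19} showed that the phase of a squeezed thermal state calls for a measurement of $\hat x\hat p+\hat p\hat x$, and that single-mode Gaussian measurements fall short. Radia, Gefen, and Katz \cite{Radia} recently met the same obstacle in reflectivity estimation with a TMSV. There a parametric amplifier with photon counting is optimal above a threshold reflectivity and leaves a gap below it. Recent work has also optimized within the class of Gaussian measurements \cite{Liu,Souza}. The routes to such observables that we know of need a nonlinear interaction with a quantized third wave \cite{Yanagimoto,Zhuang}, or universal optical gates based on feedforward \cite{KLM,GKP}.

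In this paper, we show that Gaussian light, Gaussian optics, and photon counters suffice, with all settings fixed in advance at the working point. We first bound what fixed Gaussian measurements can do for the lossy TMSV. We then present the receiver, calculate its error exactly, and show that $F_M/M\to F_Q$ for all losses. Finally, we prove the same limit for every one-parameter family of Gaussian states. The hardware is that of weak-field homodyne detection \cite{Thekkadath,Avagyan}. The new element is a local oscillator (LO) whose photon number is quiet over a whole block of pulses, although each pulse sees an almost coherent field.

\section{QFI and the Gaussian Limit with Photon Loss}\label{QFI}
We use the model of Sec.~II of Ref.~\cite{Zhang}. A TMSV with $n>0$ photons on average acquires a phase $\phi$ in arm 1, and the arms have known transmissivities $\eta_1,\eta_2\in(0,1]$. We write $\hat a=(\hat x+\ii\hat p)/\sqrt2$ and normalize the covariance matrix of the vacuum to $I$. The output has zero mean and covariance matrix
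\begin{equation}\label{cov}
\gamma(\phi)=\begin{pmatrix}d_1I&CZ_\phi\\ CZ_\phi&d_2I\end{pmatrix},
\end{equation}
where $Z_\phi=\sigma_z\cos\phi-\sigma_x\sin\phi$, $d_k=1+\eta_kn$, and $C^2=\eta_1\eta_2n(n+2)$. Its QFI is \cite{Zhang}
\begin{equation}\label{FQ}
F_Q=\frac{C^2}{v},\qquad v=1+\frac n2(\eta_1+\eta_2-2\eta_1\eta_2).
\end{equation}
A known phase shift moves any working point to $\phi=0$, so we evaluate Fisher informations there.

The two-mode squeezing generator has the mean value
\begin{equation}\label{K}
\braket{\hat K}_\phi=C\sin\phi,\qquad \hat K=\ii(\hat a_1\hat a_2-\hat a_1^\dag\hat a_2^\dag).
\end{equation}
It is unchanged by the ``unsqueezer'' $\hat a_{1,2}\to\hat a_{1,2}\cosh r_0-\hat a_{2,1}^\dag\sinh r_0$, which it generates. For $\tanh2r_0=2C/(d_1+d_2)$, this operation turns $\gamma(0)$ into a product of thermal states, $\nu_1I\oplus\nu_2I$, with
\begin{equation}
\nu_1-\nu_2=d_1-d_2,\qquad \nu_1\nu_2=d_1d_2-C^2=2v-1.
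\end{equation}
In that state $\Var\hat K=(1+\nu_1\nu_2)/2=v$. Thus $\hat K$ saturates Eq.~(\ref{FQ}), and the SLD is $\hat L=C\hat K/v$.

Consider first any fixed Gaussian measurement: a joint Gaussian unitary on $M$ pulses and any number of Gaussian ancillas, followed by homodyne detection. It obeys (see Appendix \ref{appA})
\begin{equation}\label{gauss}
\frac{F_M}{M}\le\frac{\nu_1\nu_2+1}{\nu_1\nu_2+\kappa}F_Q,\quad
\kappa=\min\Big\{\nu_1\nu_2,\frac{\kappa_1+\kappa_2}{2}\Big\},
\end{equation}
where $\kappa_k=\min\{\nu_k^2,2\nu_k+1\}$. Any loss makes $\kappa>1$, so there is a gap that does not close with $M$. For equal losses, homodyne or heterodyne detection after the unsqueezer attains the bound. These are the two branches found for one mode in Ref.~\cite{Oh19}. They cross at $\nu_1=\nu_2=1+\sqrt2$, where only $2-\sqrt2\approx59\%$ of the QFI is obtained.

If one arm is lossless, one output of the unsqueezer is empty and can serve as a dark port. If both arms are lossy there is no dark port, because
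\begin{equation}\label{faithful}
(\nu_1^2-1)(\nu_2^2-1)=4n^2\eta_1\eta_2(1-\eta_1)(1-\eta_2).
\end{equation}
In that case no measurement with discrete outcomes has $F_M=MF_Q$ exactly (see Appendix \ref{appA}). A photon-counting receiver can therefore reach the QFI only as a limit.

\section{Measurement Scheme}\label{scheme}
After the unsqueezer, a 50:50 beam splitter forms the modes $\hat c_\pm=(\hat a_1\pm\ii\hat a_2)/\sqrt2$. In terms of their quadratures and photon numbers,
\begin{equation}\label{Ksplit}
\hat K=\frac12\sum_{\sigma=\pm}\sigma(\hat c_\sigma^2+\hat c_\sigma^{\dag2})
=\sum_{\sigma=\pm}\sigma(\hat x_\sigma^2-\hat n_\sigma).
\end{equation}
We cannot measure both $\hat x_\sigma$ and $\hat n_\sigma$ in one pulse. However, only the sum of $\hat n_\sigma$ over many pulses is needed. It is a familiar idea in asymptotic estimation theory that such sums can be nearly compatible \cite{Hayashi,Guta}, and here a homodyne detector already records both. The difference of its two counts gives $\hat x_\sigma$. Their total over a block gives the signal photon number plus the LO photon number. It remains to remove the shot noise of the latter without losing the phase reference.

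For each $\sigma$, we prepare one mode $\hat B_\sigma$ and divide it evenly, with vacuum in the other ports, into $M$ slots $\hat b_{\sigma j}$. A long LO pulse that covers $M$ signal pulses is such a mode. Slot $j$ meets the signal mode $\hat c_{\sigma j}$ on a 50:50 beam splitter, and both outputs are counted. The sum and difference of the counts are the commuting observables
\begin{equation}\label{SD}
\hat S=\hat c^\dag\hat c+\hat b^\dag\hat b,\qquad \hat D=\hat c^\dag\hat b+\hat b^\dag\hat c .
\end{equation}
The LO source may also emit a monitor beam, whose photon number $\hat N'_\sigma$ is counted directly. Without a monitor, $\hat N'_\sigma=0$. The LO never passes through the sample, so $F_M\le MF_Q$ still holds.

Let the two sources be independent and identical, with photon numbers of finite variance. Put $\hat N=\hat B^\dag\hat B$ and $N=\braket{\hat N}=M\mu$, so that $\mu$ is the mean LO photon number per slot. Three more numbers describe the source:
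\begin{equation}\label{LOpar}
\chi=\frac{\braket{\hat B^2}}{N},\quad g=\frac{\braket{\hat B^{\dag2}\hat B^2}}{N^2},\quad f=\frac{\Var(\hat N-\hat N')}{N}.
\end{equation}
We assume $\braket{\hat B^2}\ne0$ and choose the LO phase so that $\chi>0$. For the signal we define $\bar n=(\nu_1+\nu_2-2)/4$ and $h=(\nu_1-\nu_2)/4$. With a real weight $w$, we compute from the counts
\begin{equation}\label{T}
\hat T=\sum_{\sigma=\pm}\sigma\bigg[\sum_{j=1}^M\Big(\frac{\hat D_{\sigma j}^2-\hat S_{\sigma j}}{2\mu}-w\hat S_{\sigma j}\Big)
+\Big(w-\frac{\bar n}{\mu}\Big)\hat N'_\sigma\bigg].
\end{equation}
Its mean at any $\phi$ and its variance at $\phi=0$ are (see Appendix \ref{appB})
\begin{equation}\label{moments}
\braket{\hat T}_\phi=M\chi C\sin\phi,\qquad \Var\hat T=Mv_M,
\end{equation}
where
\begin{align}\label{vM}
v_M={}&v+(1-w)^2(v-1)\nonumber\\
&+2h^2(1-\chi^2)+(2\bar n+1)^2(g-1)\nonumber\\
&+\frac{6\bar n^2+2\bar n}{\mu}+\frac{2\bar n^2}{\mu^2}+\frac{2f(w\mu-\bar n)^2}{\mu}.
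\end{align}
These formulas are exact for every $M$, all losses, and every such LO state. The Cram\'er-Rao inequality now gives
\begin{equation}\label{main}
\frac{\chi^2C^2}{v_M}\le\frac{F_M}{M}\le\frac{C^2}{v}=F_Q .
\end{equation}

A coherent LO has $\chi=g=f=1$. With $w=0$ and $\mu\to\infty$, it gives the homodyne value $v_M=2v-1$. The excess $v-1$ disappears at $w=1$, but then the last term of Eq.~(\ref{vM}) grows as $2f\mu$. We therefore set $w=1$ and look for sources with
\begin{equation}
\chi\to1,\quad g\to1,\quad \mu\to\infty,\quad f\mu\to0 .
\end{equation}
Two Gaussian sources meet these conditions. Below, $\hat E$ and $\hat E'$ are vacuum modes, and the constants in $O(\cdot)$ depend only on $n,\eta_1,\eta_2$.

(1) \emph{Amplitude-squeezed light.} Let $\hat B=\alpha+\hat E\cosh s-\hat E^\dag\sinh s$ with $\alpha$ real and no monitor. Then $N=\alpha^2+\sinh^2s$, $g=1+(f-1)/N$, and
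\begin{equation}
\chi=1-\frac{\ee^{2s}-1}{2N},\qquad f=\frac{\alpha^2\ee^{-2s}+\frac12\sinh^22s}{N}.
\end{equation}
Choosing $\mu=\ee^s=M^{1/5}$ gives $f=O(M^{-2/5})$, and hence
\begin{equation}\label{rate1}
F_M/M=F_Q\,[1-O(M^{-1/5})].
\end{equation}

(2) \emph{Twin beams} \cite{Heidmann}. Let $\hat B=(\alpha+\hat E)\cosh s+\hat E'^\dag\sinh s$ be the output of a seeded parametric amplifier, with the idler as the monitor. The amplifier conserves $\hat N-\hat N'$, so its variance is $\alpha^2$ at any gain. The mode $\hat B$ is in a displaced thermal state with $N=\alpha^2\cosh^2s+\sinh^2s$. Thus
\begin{equation}
1-\chi=\frac{\sinh^2s}{N}\le\frac1{\alpha^2},\quad g=2-\chi^2,\quad f\mu=\frac{\alpha^2}{M}.
\end{equation}
Choosing $\alpha^2=\sqrt M$, and a gain such that $\mu\ge\sqrt M$, gives
\begin{equation}\label{rate2}
F_M/M=F_Q\,[1-O(M^{-1/2})].
\end{equation}

Equations (\ref{rate1}) and (\ref{rate2}) show that the whole of the QFI in Eq.~(\ref{FQ}) is accessible. Prior knowledge of the phase can be dispensed with by the usual two-stage method \cite{Gill}. Out of $P$ pulses, we heterodyne $\lceil\sqrt P\rceil$ to obtain a rough value $\tilde\phi$. We shift the phase of the others by $-\tilde\phi$, measure them in blocks of $M$, and report $\tilde\phi+\overline T/(M\chi C)$, where $\overline T$ is the average over blocks. The mean square error, with phases compared modulo $2\pi$, satisfies (see Appendix \ref{appB})
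\begin{equation}\label{global}
\limsup_{P\to\infty}\,P\sup_\phi\delta\phi^2\le\frac{v_M}{\chi^2C^2}\xrightarrow{M\to\infty}\frac1{F_Q}.
\end{equation}

\begin{table}
\caption{Fisher information per pulse for $n=10$ and $\eta_1=\eta_2=0.6$, where $C^2=43.2$, $v=3.4$, and $\bar n\approx0.704$. The middle rows evaluate the lower bound in Eq.~(\ref{main}) for source (1) as $M\to\infty$ at fixed $\mu$ and $s$, so that $\chi=g=1$ and $f=\ee^{-2s}$. The values of $\mu$ and $w$ are examples, not exact optima.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccr}
Measurement&$\mu$&$w$&$F_M/M$\\ \hline
Best fixed Gaussian, Eq.~(\ref{gauss})&&&7.45\\
LO squeezed by 3 dB&5&0.4&7.83\\
LO squeezed by 10 dB&7&0.7&9.06\\
LO squeezed by 15 dB&10&0.8&10.09\\
LO squeezed by 20 dB&17&0.9&10.97\\
QFI, Eq.~(\ref{FQ})&&&12.71
\end{tabular}
\end{ruledtabular}
\end{table}

The limits above require unbounded LO squeezing and ideal components. Table \ref{tab} shows that moderate squeezing and about ten LO photons per slot already beat every fixed Gaussian measurement. Detectors of common efficiency $\eta_d$ are equivalent to loss on both inputs of the last beam splitters. For source (1), Eqs.~(\ref{moments}) and (\ref{vM}) then hold with $C,\bar n,h,\mu$ multiplied by $\eta_d$, with $f\to\eta_df+1-\eta_d$, and with $v$ recomputed as $2\bar n^2+2\bar n+1-2h^2$. In the example of Table \ref{tab}, take $\eta_d=0.95$, 10 dB of squeezing, seven detected LO photons per slot, and $w=0.6$. The bound is then $8.29$, still above the value $7.45$ for ideal Gaussian detectors.

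\section{Extension to All Gaussian States}\label{general}
Let $\hat\rho_\theta$ be any family of $m$-mode Gaussian states, pure or mixed, whose mean and covariance matrix are smooth near a working point $\theta_0$. Its SLD, defined by $\partial_\theta\hat\rho=\frac12\{\hat L,\hat\rho\}$, can be taken to be a Hermitian polynomial of degree at most two in the quadratures \cite{Monras,Jiang,Safranek}. The QFI is $F_Q=\braket{\hat L^2}$.

The receiver applies one Gaussian unitary to each pulse. Each of the $m$ output modes is then detected as in Eq.~(\ref{SD}), using one displaced squeezed LO mode shared among the $M$ pulses. No monitor is used. We prove in Appendix \ref{appC} that \emph{the unitary and the LO states can be chosen, for each $M$, so that}
\begin{equation}\label{all}
\lim_{M\to\infty}F_M/M=F_Q .
\end{equation}
Moreover, $F_Q-F_M/M=O(M^{-1/5})$ whenever a Gaussian unitary brings $\hat L$ to the form
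\begin{equation}\label{normal}
\hat Q=\sum_{k=1}^mw_k\hat n_k+q(\hat x_1,\dots,\hat x_m),
\end{equation}
with real $w_k$ and a real polynomial $q$ of degree at most two. This is possible for a generic quadratic $\hat L$.

One new effect appears here. Squeezing the LO amplitude increases its phase noise, which rotates the measured quadrature of all pulses together. In Sec.~\ref{scheme} this was harmless, since the unsqueezed state has no preferred phase. In general it is not. To first order, however, the amplitude and phase noise of each LO enter the estimate through a single linear combination, and we squeeze that combination. The same principle is used against shot noise and back action in gravitational-wave detectors \cite{Kimble}.

Equation (\ref{all}) covers the squeezed thermal states of Ref.~\cite{Oh19} and reflectivity estimation on both sides of the threshold of Ref.~\cite{Radia}. It also covers a Mach-Zehnder interferometer with any Gaussian input, loss, and thermal noise, including the arrangement used for parity detection in Ref.~\cite{Zhang}. Finally, Eq.~(\ref{Ksplit}) has the form (\ref{normal}) even without the unsqueezer. With suitably tilted LO squeezing, Eq.~(\ref{rate1}) therefore holds for a receiver in which the signal meets only phase shifters, beam splitters, and photon counters.

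\section{Concluding remark}
We have given a receiver that asymptotically attains the QFI of a lossy two-mode squeezed state, together with its exact error for finite resources. This answers the question left open in Ref.~\cite{Zhang}. More generally, for one parameter of any Gaussian state, photon counting is the only non-Gaussian element needed to reach the quantum limit, and no feedforward is needed within a block. We have not shown that the rates in Eqs.~(\ref{rate1}) and (\ref{rate2}) are the best possible. It also remains open whether a fixed receiver of this kind can reach the Holevo bound for several parameters at once.

\appendix
\section{Proof of Eq.~(\ref{gauss}): the Gaussian limit}\label{appA}
We work after the unsqueezer, which is Gaussian and reversible. At $\phi=0$ the $M$ pulses have covariance matrix $V=(\nu_1I\oplus\nu_2I)^{\oplus M}$. The unsqueezer has the matrix $\cosh r_0-\sinh r_0\,\sigma_x\otimes\sigma_z$. The derivative of Eq.~(\ref{cov}) is $-C\sigma_x\otimes\sigma_x$, which anticommutes with $\sigma_x\otimes\sigma_z$ and is therefore unchanged. So the derivative $V'$ has $2M$ nonzero $2\times2$ blocks. Each equals $-C\sigma_x$ and links the two modes of one pulse.

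Let $\hat R$ and $\hat R_a$ be the vectors of signal and ancilla quadratures, with symplectic forms $\Omega$ and $\Omega_a$. A fixed Gaussian measurement records linearly independent, commuting quadratures $X\hat R+Y\hat R_a$. Commutativity means $X\Omega X^T=-Y\Omega_aY^T$. If $\gamma_a$ is the ancilla covariance matrix and $\Gamma=Y\gamma_aY^T$, the uncertainty relation $\gamma_a-\ii\Omega_a\ge0$ gives
\begin{equation*}
G_1=\Gamma+\ii X\Omega X^T\ge0 .
\end{equation*}
The outcome is normally distributed, with a mean independent of $\phi$ and a covariance proportional to $W=XVX^T+\Gamma$. Put $J=\frac12W^{-1}W'W^{-1}$ and $A=X^TJX$. Then
\begin{align}\label{FG}
F_M&=\tfrac12\tr[(W^{-1}W')^2]\nonumber\\
&=2\tr(AV')-2\tr(JWJW).
\end{align}

Choose $\lambda_k\in[1,\kappa_k]$ with $\lambda_1+\lambda_2=2\kappa$, and let $\Lambda=(\lambda_1I\oplus\lambda_2I)^{\oplus M}$. Since $0\le(\lambda_k-1)/2\le\nu_k$,
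\begin{equation*}
G_2=X\big[V+\tfrac{\ii}{2}\Omega(\Lambda-I)\big]X^T\ge0 .
\end{equation*}
The inequalities $\tr(JG_2JG_1)\ge0$ and $\tr(JG_1JG_1)\ge0$ read
\begin{align*}
2\tr(JXVX^TJ\Gamma)&\ge\tr[A\Omega(\Lambda-I)A\Omega],\\
\tr(J\Gamma J\Gamma)&\ge\tr(A\Omega A\Omega).
\end{align*}
Adding them, we obtain
\begin{equation}\label{JW}
\tr(JWJW)\ge\tr(AVAV)+\tr(A\Omega\Lambda A\Omega).
\end{equation}

Now let $k,l$ run over all $2M$ modes. Split each $2\times2$ block $A_{kl}$ into a part $A^+_{kl}$ in the span of $I,\ii\sigma_y$ and a part $A^-_{kl}$ in the span of $\sigma_x,\sigma_z$. With $\lambda_{kl}=(\lambda_k+\lambda_l)/2$ and the Hilbert-Schmidt norm $\|\cdot\|_2$, the right side of Eq.~(\ref{JW}) is
\begin{equation*}
\sum_{k,l}\big[(\nu_k\nu_l-\lambda_{kl})\|A^+_{kl}\|_2^2+(\nu_k\nu_l+\lambda_{kl})\|A^-_{kl}\|_2^2\big].
\end{equation*}
All coefficients are nonnegative, because $\lambda_k\le\nu_k^2$ and $\kappa\le\nu_1\nu_2$. We keep only the $A^-$ terms of the $2M$ blocks where $V'$ is nonzero. Each of these blocks contributes to Eq.~(\ref{FG}) at most
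\begin{equation*}
\max_{y\ge0}\big[2\sqrt2\,Cy-2(\nu_1\nu_2+\kappa)y^2\big]=\frac{C^2}{\nu_1\nu_2+\kappa}.
\end{equation*}
Since $F_Q=2C^2/(\nu_1\nu_2+1)$, Eq.~(\ref{gauss}) follows. Measuring $\hat x_1$ and $\hat p_2$ gives $C^2/(\nu_1\nu_2)$ per pulse, and heterodyning both modes gives $2C^2/[(\nu_1+1)(\nu_2+1)]$. For $\nu_1=\nu_2$ the larger of these equals the bound.

Next we prove the statement below Eq.~(\ref{faithful}). Let $\hat\varrho$ be the state of the $M$ pulses and $\hat L_M=\sum_j\hat L_j$ its SLD. A discrete measurement with nonzero elements $\hat\Pi_t$ has probabilities $p_t>0$ and derivatives $p_t'=\mathrm{Re}\tr(\hat\Pi_t\hat L_M\hat\varrho)$. Expanding the squares shows that
\begin{equation*}
MF_Q-F_M=\sum_t\big\|\hat\Pi_t^{1/2}(\hat L_M-p_t'/p_t)\hat\varrho^{1/2}\big\|_2^2 .
\end{equation*}
When $\nu_1,\nu_2>1$, every Fock vector is an eigenvector of $\hat\varrho$ with a positive eigenvalue. If the sum vanished, $\hat\Pi_t$ would annihilate $(\hat L_M-p_t'/p_t)\mathcal D$, where $\mathcal D$ is the span of the Fock vectors. A squeezing generator is essentially self-adjoint on $\mathcal D$ and has no eigenvalues, so this subspace is dense. Then $\hat\Pi_t=0$, a contradiction.

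\section{Calculation of Eqs.~(\ref{moments}), (\ref{vM}), and (\ref{global})}\label{appB}
For one detector and one slot, put $\hat n=\hat c^\dag\hat c$ and $\hat u=\hat b^\dag\hat b$. The commutation relations give
\begin{equation}
\hat D^2-\hat S=\hat c^2\hat b^{\dag2}+\hat c^{\dag2}\hat b^2+2\hat n\hat u .
\end{equation}
Write $\Delta\hat n=\hat n-\bar n$ and $\Delta\hat u=\hat u-\mu$. On the LO state, $\sum_j\hat u_{\sigma j}$ acts as $\hat N_\sigma$. The constants cancel between $\sigma=\pm$, and Eq.~(\ref{T}) becomes $\hat T=\hat T_1+\hat T_2+\hat T_3+\hat T_4$ with
\begin{align*}
\hat T_1&=\frac1{2\mu}\sum_j(\hat A_j+\hat A_j^\dag),\qquad \hat A_j=\sum_\sigma\sigma\,\hat c_{\sigma j}^2\hat b_{\sigma j}^{\dag2},\\
\hat T_2&=(1-w)\sum_{\sigma,j}\sigma\,\Delta\hat n_{\sigma j},\\
\hat T_3&=\frac1\mu\sum_{\sigma,j}\sigma\,\Delta\hat n_{\sigma j}\Delta\hat u_{\sigma j},\\
\hat T_4&=-\Big(w-\frac{\bar n}\mu\Big)\sum_\sigma\sigma\,(\hat N_\sigma-\hat N'_\sigma).
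\end{align*}
Normally ordered moments of a slot are obtained by substituting $\hat b\to\hat B/\sqrt M$. Hence
\begin{align*}
\braket{\hat b^2}&=\chi\mu,&\braket{\hat b^2\hat b^{\dag2}}&=g\mu^2+4\mu+2,\\
\braket{\hat b^{\dag2}\hat b^2}&=g\mu^2,&\braket{\Delta\hat u^2}&=(g-1)\mu^2+\mu .
\end{align*}

\emph{Mean.} Equations (\ref{K}) and (\ref{Ksplit}) give $\braket{\hat T_1}_\phi=M\chi C\sin\phi$. The operator $\hat n_+-\hat n_-=\ii(\hat a_1^\dag\hat a_2-\hat a_2^\dag\hat a_1)$ has zero mean for all $\phi$, since the state is invariant under opposite phase shifts of its two modes. Thus $\braket{\hat T_2}_\phi=0$. Also $\braket{\hat T_3}_\phi=0$ because $\braket{\Delta\hat u}=0$, and $\braket{\hat T_4}=0$ because the sources are identical.

\emph{Variance.} At $\phi=0$ the pulses are independent, and each is a product of thermal states. We have $\braket{\hat c_\sigma^\dag\hat c_\sigma}=\bar n$ and $\braket{\hat c_+^\dag\hat c_-}=h$, so Wick's theorem gives
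\begin{gather*}
\braket{\hat c_\sigma^{\dag2}\hat c_\sigma^2}=2\bar n^2,\qquad
\braket{\hat c_\sigma^2\hat c_\sigma^{\dag2}}=2(\bar n+1)^2,\\
\braket{\hat c_+^{\dag2}\hat c_-^2}=2h^2,\\
\braket{\Delta\hat n_\sigma^2}=\bar n(\bar n+1),\qquad\braket{\Delta\hat n_+\Delta\hat n_-}=h^2 .
\end{gather*}
The operator $\hat A_j$ lowers the signal photon number of pulse $j$ by two. It therefore contributes to $\braket{\hat T^2}$ only when paired with $\hat A_j^\dag$, and
\begin{align*}
\braket{\hat A_j\hat A_j^\dag}&=4(\bar n+1)^2g\mu^2-4h^2\chi^2\mu^2,\\
\braket{\hat A_j^\dag\hat A_j}&=4\bar n^2(g\mu^2+4\mu+2)-4h^2\chi^2\mu^2 .
\end{align*}
The correlation of $\hat T_2$ with $\hat T_3$ contains the factor $\braket{\Delta\hat u}=0$. The correlations of $\hat T_4$ with $\hat T_2$ and $\hat T_3$ contain the factor $\braket{\Delta\hat n}=0$. Within $\hat T_3$, terms with different $j$ are uncorrelated because the pulses are independent. Terms with different $\sigma$ are uncorrelated because the sources are independent. The variance is thus the sum of
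\begin{align*}
\braket{\hat T_1^2}/M&=g(2\bar n^2+2\bar n+1)-2h^2\chi^2+\frac{\bar n^2(4\mu+2)}{\mu^2},\\
\braket{\hat T_2^2}/M&=(1-w)^2[2\bar n(\bar n+1)-2h^2],\\
\braket{\hat T_3^2}/M&=2\bar n(\bar n+1)(g-1+1/\mu),\\
\braket{\hat T_4^2}/M&=2f(w\mu-\bar n)^2/\mu .
\end{align*}
Using $v=(1+\nu_1\nu_2)/2=2\bar n^2+2\bar n+1-2h^2$, we arrive at Eq.~(\ref{vM}).

\emph{Unknown phase.} In the first stage we heterodyne both arms of the state (\ref{cov}). The product of the two complex outcomes has mean $z_0=C\ee^{-\ii\phi}/2$, and its absolute moments are finite and independent of $\phi$. Let $z$ be its sample mean, $\tilde\phi=-\arg z$, and $\epsilon=\phi-\tilde\phi\in(-\pi,\pi]$ modulo $2\pi$. Then $|\epsilon|\le\pi|z-z_0|/|z_0|$. The sixth central moment of a mean of $\lceil\sqrt P\rceil$ independent samples is $O(P^{-3/2})$. So $\mathbb E\epsilon^6=O(P^{-3/2})$, uniformly in $\phi$.

The second stage has $P_b=\lfloor(P-\lceil\sqrt P\rceil)/M\rfloor$ blocks, which are independent given $\epsilon$. By Eq.~(\ref{moments}),
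\begin{equation*}
\delta\phi^2\le\mathbb E(\sin\epsilon-\epsilon)^2+\frac{\mathbb E\Var_\epsilon\hat T}{P_bM^2\chi^2C^2}.
\end{equation*}
The first term is $O(P^{-3/2})$. For fixed $M$, $\Var_\epsilon\hat T$ is a trigonometric polynomial in $\epsilon$, so it equals $Mv_M+O(|\epsilon|)$. Multiplying by $P$ and letting $P\to\infty$ proves Eq.~(\ref{global}).

\section{Proof of Eq.~(\ref{all}): arbitrary Gaussian families}\label{appC}
The proof has three steps. We reduce a quadratic observable to the form (\ref{normal}), show that the receiver measures its sum over a block with little added noise, and convert that noise into a bound on $F_M$.

For the first step we use the following case of Williamson's classification \cite{Williamson,Arnold}.
\begin{theorem}[Williamson]\label{thW}
Let $H$ be a real symmetric $2m\times2m$ matrix such that $\Omega H$ has distinct eigenvalues. A real symplectic transformation turns $\frac12R^THR$ into a sum of terms on disjoint modes, each of one of the forms
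\begin{gather*}
\lambda(x^2+p^2),\qquad\lambda xp,\\
\lambda(x_1p_1+x_2p_2)+\lambda'(x_1p_2-x_2p_1),
\end{gather*}
with real $\lambda,\lambda'$.
\end{theorem}
Consider a real polynomial of degree two whose Hessian $H$ satisfies this hypothesis. The characteristic polynomial of $\Omega H$ is even, so zero cannot be a simple root. Hence $H$ is invertible, and a displacement removes the linear terms.

Each term in Theorem \ref{thW} can be written as a function of positions plus a function of momenta. The first already has this form. A rotation by $\pi/4$ turns $xp$ into $(x^2-p^2)/2$. The third equals $\mathrm{Re}[(\lambda+\ii\lambda')z\zeta]$ with $z=x_1+\ii x_2$ and $\zeta=p_1-\ii p_2$. The substitution $(z,\zeta)\to(z-\zeta,z+\zeta)/\sqrt2$ preserves the symplectic form $\mathrm{Re}(\dd z\wedge\dd\zeta)$ and turns $z\zeta$ into $(z^2-\zeta^2)/2$.

An orthogonal transformation, applied to positions and momenta alike, now makes the momentum part $\sum_kw_kp_k^2/2$. All these steps are implemented on symmetrically ordered operators by Gaussian unitaries. Since $\hat p_k^2/2=\hat n_k+(1-\hat x_k^2)/2$, we reach the form (\ref{normal}). The discriminant of the characteristic polynomial of $\Omega H$ is a polynomial in $H$, and it is nonzero for oscillators with distinct positive frequencies. The observables that admit this reduction therefore include an open dense set.

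The second step does not require the signal to be Gaussian.
\begin{theorem}\label{thN}
Let $\hat Q$ have the form (\ref{normal}), and let $M$ pulses be independent copies of an $m$-mode state with finite moments. Take $\beta\ge1$ and $1\le\ee^{2s}\le M$. For each signal mode, use a shared LO mode with mean amplitude $\sqrt M\beta$ and squeezing parameter $s$. Define
\begin{equation}\label{Tgen}
\hat T=\sum_{j=1}^M\bigg[\sum_kw_k(\hat S_{kj}-\beta^2)+q\Big(\frac{\hat D_{1j}}{\sqrt2\beta},\dots,\frac{\hat D_{mj}}{\sqrt2\beta}\Big)\bigg].
\end{equation}
The squeezing angles can be chosen so that
\begin{equation}\label{noise}
\Var\Big(\hat T-\sum_j\hat Q_j\Big)=O\Big(M\beta^2\ee^{-2s}+\ee^{4s}+\frac M{\beta^2}\Big),
\end{equation}
with a constant that depends only on $\hat Q$ and the signal state.
\end{theorem}
{\em Proof.} Write $\hat b_{kj}=\beta+\hat e_{kj}$. The modes $\hat E_k=\sum_j\hat e_{kj}/\sqrt M$ are in squeezed vacuum states, and all combinations orthogonal to them are in the vacuum. The two-point functions of the $\hat e_{kj}$ and their adjoints are therefore $O(\ee^{2s}/M)$ between different slots. Within one slot they are $O(1)$, since $\ee^{2s}\le M$.

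In one slot we have the identities
\begin{align*}
\hat S_k-\beta^2&=\hat n_k+\beta(\hat e_k+\hat e_k^\dag)+\hat e_k^\dag\hat e_k,\\
\frac{\hat D_k}{\sqrt2\beta}&=\hat x_k+\frac{\hat\xi_k}{\beta},\qquad
\hat\xi_k=\frac{\hat c_k^\dag\hat e_k+\hat c_k\hat e_k^\dag}{\sqrt2}.
\end{align*}
Let $q(x)=\sum_{k,l}q_{kl}x_kx_l+\sum_kq_kx_k+q_0$ with $q_{kl}=q_{lk}$. The last term of Eq.~(\ref{Tgen}) is then exactly
\begin{equation*}
q(\hat x)+\frac1\beta\sum_k(\hat G_k\hat e_k^\dag+\hat G_k^\dag\hat e_k)+\frac1{\beta^2}\sum_{k,l}q_{kl}\hat\xi_k\hat\xi_l,
\end{equation*}
where $\hat G_k=(\sum_lq_{kl}\{\hat x_l,\hat c_k\}+q_k\hat c_k)/\sqrt2$. Expand $\sum_{k,l}q_{kl}\hat\xi_k\hat\xi_l$ as a finite sum $\sum_i\hat P_i\hat Y_i$. Here $\hat P_i$ is quadratic in the signal operators, and $\hat Y_i$ is a product of two of the $\hat e_k,\hat e_k^\dag$. Put $\Delta\hat O=\hat O-\braket{\hat O}$ and
\begin{equation}\label{angle}
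z_k=w_k\beta+\braket{\hat G_k}/\beta .
\end{equation}
Up to a constant, $\hat T-\sum_j\hat Q_j$ is the sum of
\begin{align*}
\hat O_1&=\sqrt M\sum_k(z_k\hat E_k^\dag+z_k^*\hat E_k),\\
\hat O_2&=\sum_kw_k\sum_j\hat e_{kj}^\dag\hat e_{kj},\\
\hat O_3&=\sum_j\bigg[\sum_k\frac{\Delta\hat G_{kj}\hat e_{kj}^\dag+\mathrm{H.c.}}{\beta}+\sum_i\frac{\Delta\hat P_{ij}\hat Y_{ij}}{\beta^2}\bigg],\\
\hat O_4&=\frac1{\beta^2}\sum_i\braket{\hat P_i}\sum_j\Delta\hat Y_{ij}.
\end{align*}
We bound each of these in the seminorm $\|\hat O\|=\braket{\hat O^\dag\hat O}^{1/2}$.

Choose the squeezed quadrature of $\hat E_k$ to be the one at angle $\arg z_k$ (any angle if $z_k=0$). Then $\|z_k\hat E_k^\dag+z_k^*\hat E_k\|=|z_k|\ee^{-s}$, so $\|\hat O_1\|=O(\sqrt M\beta\ee^{-s})$.

On the LO state, $\sum_j\hat e_{kj}^\dag\hat e_{kj}$ acts as $\hat E_k^\dag\hat E_k$. Hence $\|\hat O_2\|=O(\ee^{2s})$.

Every term of $\hat O_3$ contains a centered signal operator of pulse $j$. The pulses are independent of one another and of the LO, so terms with different $j$ are orthogonal. Each has seminorm $O(1/\beta)$, and $\|\hat O_3\|=O(\sqrt M/\beta)$.

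By Wick's theorem, $\braket{\Delta\hat Y_{ij}^\dag\Delta\hat Y_{ij'}}$ is a sum of products of two two-point functions that link slots $j$ and $j'$. It is $O(1)$ for $j=j'$ and $O(\ee^{4s}/M^2)$ otherwise. Hence $\|\hat O_4\|^2=O[(M+\ee^{4s})/\beta^4]$. The triangle inequality now gives Eq.~(\ref{noise}) and proves the theorem.

For the last step, let $\hat L_M=\sum_j\hat L_j$, written in the modes that enter the detectors. It is the SLD of the joint state of signal and LO, with $\braket{\hat L_M}=0$ and $\braket{\hat L_M^2}=MF_Q$. Let $\hat\Pi_t$ be the projector for the count record $t$, and let $\Delta T_t$ be the corresponding value of $\Delta\hat T$. The probability $p_t$ has derivative $p_t'=\mathrm{Re}\braket{\hat\Pi_t\hat L_M}$, which vanishes if $p_t=0$. For $p_t>0$,
\begin{equation*}
p_t'^2/p_t\ge2\,\Delta T_t\,p_t'-(\Delta T_t)^2p_t .
\end{equation*}
Both $\hat T$ and $\hat L_M$ have finite second moments, so the sum over $t$ converges absolutely. It gives
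\begin{align}\label{deficit}
F_M&\ge2\,\mathrm{Re}\braket{\Delta\hat T\hat L_M}-\Var\hat T\nonumber\\
&=MF_Q-\Var(\hat T-\hat L_M).
\end{align}

Take $\beta^2=\ee^s=M^{1/5}$, which makes the right side of Eq.~(\ref{noise}) $O(M^{4/5})$. If a Gaussian unitary brings $\hat L$ to the form (\ref{normal}), we apply it and set $\hat Q=\hat L$. Equation (\ref{deficit}) then gives $F_Q-F_M/M=O(M^{-1/5})$.

Otherwise fix $\varepsilon>0$. By the first step, there is a quadratic observable $\hat Q$ that admits the reduction and has $\Var(\hat Q-\hat L)\le\varepsilon^2$. We use the receiver for $\hat Q$. The pulses are independent, so the triangle inequality gives
\begin{equation*}
\Var(\hat T-\hat L_M)\le M\big[\varepsilon+O(M^{-1/10})\big]^2 .
\end{equation*}
By Eq.~(\ref{deficit}), $F_M/M\ge F_Q-2\varepsilon^2$ for all sufficiently large $M$. Letting $\varepsilon$ decrease slowly enough with $M$, and using $F_M\le MF_Q$, we obtain Eq.~(\ref{all}).

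\end{document}
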